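# A short proof of the low Mach number limit for the full magnetohydrodynamic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Ju and Li proved that well-prepared solutions of the viscous, heat-conducting compressible MHD equations exist as long as the incompressible flow does, and converge to it at rate $O(\varepsilon)$ in $H^s$, $s>7/2$. We derive this theorem from one elementary inequality, without a variable symmetrizer or any quasilinear existence theory. The proof works for all real $s>5/2$ and removes the extra regularity assumed of the limit flow.

## 1. Introduction

Let $\Omega=\mathbb R^3$ or $\mathbb T^3$. Fix $\mu,\nu,\kappa>0$, $\gamma>1$, and $\lambda$ with $2\mu+3\lambda>0$. The full MHD equations at Mach number $\varepsilon\in(0,1]$ are

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\varepsilon^{-2}\nabla(\rho\theta)=\mathcal Au+\operatorname{curl}H\times H,\\
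&\partial_tH+u\cdot\nabla H+H\operatorname{div}u-H\cdot\nabla u=\nu\Delta H,\\
&\rho(\partial_t\theta+u\cdot\nabla\theta)+(\gamma-1)\rho\theta\operatorname{div}u=\kappa\Delta\theta+\varepsilon^2Q(u,H),
\end{aligned}\tag{1}
$$

where

$$
\mathcal A=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div},\qquad
Q(u,H)=\tfrac\mu2|\nabla u+\nabla u^\top|^2+\lambda(\operatorname{div}u)^2+\nu|\operatorname{curl}H|^2 .
$$

The constraint $\operatorname{div}H=0$ is inherited from the data, as we check below. Write $\rho=1+\varepsilon q$ and $\theta=1+\varepsilon\phi$. The limit system is

$$
\begin{aligned}
&\partial_tw+w\cdot\nabla w+\nabla\pi=\mu\Delta w+\operatorname{curl}B\times B,\\
&\partial_tB+w\cdot\nabla B-B\cdot\nabla w=\nu\Delta B,\qquad \operatorname{div}w=\operatorname{div}B=0,
\end{aligned}\tag{2}
$$

with data $(w_0,B_0)$. Throughout, $T<\infty$, $\|\cdot\|_r$ is the $H^r$ norm, and $L^pH^r=L^p(0,T;H^r)$.

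### Previous results

The main theorem of Jiang, Ju and Li is the following.

**Theorem A** ([JJL, Theorem 2.2]). *Let $s>7/2$. Let $(w,B)\in L^\infty H^s$ solve (2), and assume*

$$
(w,\pi)\in C([0,T];H^{s+2})\cap C^1([0,T];H^s).\tag{3}
$$

*Suppose that $\|(q_0,u_0-w_0,H_0-B_0,\phi_0)\|_s=O(\varepsilon)$. Then, for small $\varepsilon$, (1) has a unique solution $(q,u,H,\phi)\in C([0,T];H^s)$, and*

$$
\sup_{[0,T]}\big\|(q,u,H,\phi)-(\tfrac\varepsilon2\pi,w,B,\tfrac\varepsilon2\pi)\big\|_s\le K\varepsilon
$$

*with $K$ independent of $\varepsilon$.*

The isentropic theory goes back to Klainerman and Majda [KM]. Several later works allow ill-prepared data. Jiang, Ju, Li and Xin [JJLX], building on Alazard [A], treat large temperature variations on $\mathbb R^3$, for a short time and without a rate. In critical spaces, Li, Mu and Wang [LMW] treat isentropic MHD, and Danchin and He [DH] treat the Navier–Stokes equations. None of these results contains Theorem A. The proof in [JJL] is the simplest earlier proof of it that I know.

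That proof writes (1) as an $8\times8$ quasilinear system and uses a symmetrizer depending on the solution. It estimates the derivatives of the symmetrizer, the commutators with the singular matrices, and four dissipative terms with variable coefficients. It concludes by a nonlinear Gronwall inequality, the local theory of Vol'pert and Hudjaev [VH], and Yong's convergence-stability lemma [Y].

### What is new

We use none of these steps, and prove a stronger statement.

**Theorem 1.** *Let $s>5/2$ be real, and let $(w,B)\in L^\infty H^s$ solve (2). There are $\delta_0,K>0$, independent of $\varepsilon$, with the following property. If*

$$
\delta:=\varepsilon+\|(q_0,u_0-w_0,H_0-B_0,\phi_0)\|_s\le\delta_0,
$$

*then (1) has a unique solution $(q,u,H,\phi)\in C([0,T];H^s)$, and*

$$
\|(q,u-w,H-B,\phi)\|_{L^\infty H^s}+\|(u-w,H-B,\phi)\|_{L^2H^{s+1}}\le K\delta .
$$

*If $\operatorname{div}H_0=0$, then $\operatorname{div}H=0$.*

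Theorem A follows at once, since its hypotheses give $\delta=O(\varepsilon)$ and $\|\varepsilon\pi\|_{L^\infty H^s}=O(\varepsilon)$.

The proof rests on two observations.

1. With $\log\rho$ as unknown, the only nonlinear term in the continuity equation is transport. Apart from transport, all nonlinear terms therefore lie in parabolic equations, where a product estimate controls them. This gives a one-sided Lipschitz inequality, uniform in $\varepsilon$ (Lemma 2). That one inequality yields the rate, existence and uniqueness.
2. Put the whole incompressible pressure into the temperature: $\rho=1$, $\theta=1+\varepsilon^2\pi$. Then $(w,B)$ solves the first three equations of (1) *exactly* (Lemma 3). The only error is a small heat source, which need only lie in $L^2H^{s-1}$. This is why (3) can be dropped.

The other ingredients are classical. Skew-symmetry of the acoustic operator and pressure correctors go back to [KM]. Exponential unknowns are used in [A, JJLX], and perturbing a constant-coefficient system is standard in the critical-space theory, as in [DH]. Inequalities like Lemma 2 are called local monotonicity in [LR]. The Fourier truncation and the commutator bound below follow [FMRR].

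### Three standard facts

Let $r>3/2$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Repeated indices are summed.

**(P) Products.** We have $\|yz\|_k\le C\|y\|_r\|z\|_k$ for $0\le k\le r$. In particular, $H^r$ is an algebra.

**(H) Heat equation.** The space $X=\{z\in L^2H^{s+1}:\partial_tz\in L^2H^{s-1}\}$ embeds in $C([0,T];H^s)$. The solution of a heat equation with data in $H^s$ and source in $L^2H^{s-1}$ belongs to $X$.

**(T) Transport.** Let $A_j\in H^{r+1}$ be real scalars or symmetric matrices. Let $\Lambda$ be the Fourier multiplier $\omega(\xi)=\min(\langle\xi\rangle^r,\ell)$, where $1\le\ell\le\infty$. If $z\in H^r$ and $\Lambda z\in H^1$, then, uniformly in $\ell$,

$$
|(\Lambda(A_j\partial_jz),\Lambda z)_{L^2}|\le C\|A\|_{r+1}\|z\|_r^2 .
$$

For $\ell=\infty$, the left side is the modulus of the $H^r$ inner product of $A_j\partial_jz$ and $z$.

To prove (T), note that the mean value theorem gives

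$$
|\omega(\xi)-\omega(\zeta)|\,|\zeta|\le C|\xi-\zeta|\big(\langle\xi-\zeta\rangle^r+\langle\zeta\rangle^r\big).
$$

Young's convolution inequality and $\|\hat y\|_{L^1}\le C\|y\|_r$ then give $\|[\Lambda,A_j]\partial_jz\|_{L^2}\le C\|\nabla A\|_r\|z\|_r$. The remaining term is $(A_j\partial_j\Lambda z,\Lambda z)=-\frac12((\partial_jA_j)\Lambda z,\Lambda z)$, which is controlled by $H^r\subset L^\infty$.

## 2. The inequality

Put

$$
\rho=e^{\varepsilon a},\qquad g(a)=\frac{e^{-\varepsilon a}-1}{\varepsilon},\qquad\text{so that}\quad \frac1\rho=1+\varepsilon g(a).
$$

By its power series and (P), $g$ is bounded and Lipschitz on bounded subsets of $H^r$, $r>3/2$, uniformly in $\varepsilon\le1$. Likewise, $q=g(-a)$ and $a=\varepsilon^{-1}\log(1+\varepsilon q)$ are mutually inverse, uniformly Lipschitz maps near $0\in H^s$. We may therefore work with $a$ in place of $q$.

Write $U=(a,u,H,\phi)$, and let $U'=(u,H,\phi)$ denote its parabolic components. Dividing the four equations in (1) by $\varepsilon\rho$, $\rho$, $1$ and $\varepsilon\rho$, respectively, gives

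$$
\partial_tU=F(U):=-\varepsilon^{-1}LU+\mathcal DU-u\cdot\nabla U+N(U)+\varepsilon R(U),\tag{4}
$$

where

$$
\begin{aligned}
LU&=\big(\operatorname{div}u,\ \nabla(a+\phi),\ 0,\ (\gamma-1)\operatorname{div}u\big),\\
\mathcal DU&=\big(0,\ \mathcal Au,\ \nu\Delta H,\ \kappa\Delta\phi\big),\\
N(U)&=\big(0,\ \operatorname{curl}H\times H-\phi\nabla a,\ H\cdot\nabla u-H\operatorname{div}u,\ -(\gamma-1)\phi\operatorname{div}u\big),\\
R(U)&=\big(0,\ g(a)(\mathcal Au+\operatorname{curl}H\times H),\ 0,\ \kappa g(a)\Delta\phi+(1+\varepsilon g(a))Q(u,H)\big).
\end{aligned}
$$

Let $\langle\cdot,\cdot\rangle_r$ be the $H^r$ inner product with the constant weight $1/(\gamma-1)$ on the $\phi$ component. We use the corresponding equivalent norms for $U$ and $U'$. Integration by parts gives $\langle LU,U\rangle_r=0$. Set $m=\min(\mu,\nu,\kappa)$.

**Lemma 2.** *Let $r>3/2$ and $M>0$. There are $C,\varepsilon_1>0$ such that the following holds for all $\varepsilon\le\varepsilon_1$. If $U,V\in H^{r+1}$ and $\|U\|_r,\|V\|_r\le M$, then $E=U-V$ satisfies*

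$$
\langle F(U)-F(V),E\rangle_r+\frac m2\|E'\|_{r+1}^2\le C\big(1+\|V\|_{r+1}^2\big)\|E\|_r^2 .
$$

*Proof.* The singular term contributes zero. Since $\mu+\lambda>0$,

$$
\langle\mathcal DE,E\rangle_r\le-m\|\nabla E'\|_r^2\le-m\|E'\|_{r+1}^2+m\|E\|_r^2 .
$$

Let $\tilde a,\tilde u$ be the first two components of $V$. The transport terms differ by $u\cdot\nabla E+(u-\tilde u)\cdot\nabla V$. By (T) and (P), their contribution is at most

$$
C(\|u\|_{r+1}+\|V\|_{r+1})\|E\|_r^2\le C\|V\|_{r+1}\|E\|_r^2+CM\|E'\|_{r+1}\|E\|_r .
$$

For the other nonlinear terms we claim that, for all $\varepsilon\le1$,

$$
\begin{aligned}
\|N(U)-N(V)\|_{r-1}&\le C\|E\|_r,\\
\|R(U)-R(V)\|_{r-1}&\le C\|E'\|_{r+1}+C(1+\|V\|_{r+1})\|E\|_r .
\end{aligned}\tag{5}
$$

By (P), $N$ and $g(a)\operatorname{curl}H\times H$ are Lipschitz from bounded subsets of $H^r$ to $H^{r-1}$. The other terms of $R$ have the form $g(a)\partial^2U'$ or $(1+\varepsilon g(a))\partial U'\partial U'$. Their differences are

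$$
g(a)\,\partial^2E'+(g(a)-g(\tilde a))\,\partial^2V'
$$

and

$$
(1+\varepsilon g(a))(\partial U'\,\partial E'+\partial E'\,\partial V')+\varepsilon(g(a)-g(\tilde a))\,\partial V'\partial V'.
$$

Apply (P) with $k=r-1$. In the first expression, put the second derivatives in $H^{r-1}$. In each product of the second, put one factor $\partial U'$ or $\partial V'$ in $H^{r-1}$, where its norm is at most $CM$. Put all other factors in $H^r$. This proves (5).

The first components of $N$ and $R$ vanish. Hence their differences are paired only with $E'$, and we can use $|\langle Y,E'\rangle_r|\le\|Y\|_{r-1}\|E'\|_{r+1}$. Altogether,

$$
\langle F(U)-F(V),E\rangle_r\le-(m-C\varepsilon)\|E'\|_{r+1}^2+C(1+\|V\|_{r+1})\|E\|_r\big(\|E\|_r+\|E'\|_{r+1}\big).
$$

Take $C\varepsilon_1\le m/4$ and apply Young's inequality. ∎

For fixed $\varepsilon$ and $r>3/2$, (5) and (P) also show that $F:H^{r+1}\to H^{r-1}$ is Lipschitz on bounded sets.

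## 3. The incompressible flow as a heated compressible flow

**Lemma 3.** *Under the hypotheses of Theorem 1, $w,B\in X$, and the pressure can be chosen in $X$. For any such pressure, $\bar U=(0,w,B,\varepsilon\pi)$ satisfies*

$$
\partial_t\bar U=F(\bar U)+\varepsilon(0,0,0,f),\qquad f=\partial_t\pi+w\cdot\nabla\pi-\kappa\Delta\pi-Q(w,B).
$$

*The function $f$ is independent of $\varepsilon$ and belongs to $L^2H^{s-1}$.*

*Proof.* The gradient part of the first equation in (2) shows that we may take

$$
\pi=(-\Delta)^{-1}\partial_i\partial_j(w_iw_j-B_iB_j)-\tfrac12|B|^2\in L^\infty H^s .
$$

Thus $w$ and $B$ solve heat equations with sources in $L^\infty H^{s-1}$, so they lie in $X$ by (H). By the Leibniz rule, (P) and (H), $X$ is an algebra. Bounded Fourier multipliers preserve $X$, so $\pi\in X$. Since $\|Q(w,B)\|_{s-1}\le C\|(w,B)\|_s\|(w,B)\|_{s+1}$, we obtain $f\in L^2H^{s-1}$.

Now insert $\bar U$ into (4), using $g(0)=0$ and $\operatorname{div}w=0$. The first component reads $0=0$. The next two are (2). The last component of $F(\bar U)$ is $\varepsilon(\kappa\Delta\pi-w\cdot\nabla\pi+Q(w,B))$. ∎

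## 4. Proof of Theorem 1

Fix $M=2+\sup_{\varepsilon\le1}\|\bar U\|_{L^\infty H^s}$. Since $\varepsilon\le\delta_0$, we may assume that Lemma 2 applies with both $r=s$ and $r=s-1>3/2$.

**Step 1: the estimate.** Let $J_n$ be the Fourier projection onto $|\xi|\le n$. It is orthogonal for each $\langle\cdot,\cdot\rangle_r$. Put $U_n=\bar U+E_n$, where $E_n$ solves

$$
\partial_tE_n=J_nG_n,\qquad G_n=F(\bar U+E_n)-\partial_t\bar U,\qquad E_n(0)=J_n(U_0-\bar U(0)).
$$

This is an ordinary differential equation in $J_nL^2$, with a locally Lipschitz nonlinearity and an integrable forcing. By Picard's theorem, its solution exists as long as it stays bounded.

Lemma 3 gives, for almost every $t$,

$$
\frac12\frac d{dt}\|E_n\|_s^2=\langle F(U_n)-F(\bar U),E_n\rangle_s-\varepsilon\langle(0,0,0,f),E_n\rangle_s .\tag{6}
$$

The last term is at most $C\varepsilon\|f\|_{s-1}\|E_n'\|_{s+1}$ in modulus. As long as $\|E_n\|_s\le1$, Lemma 2 therefore yields

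$$
\frac d{dt}\|E_n\|_s^2+\frac m2\|E_n'\|_{s+1}^2\le C\big(1+\|\bar U\|_{s+1}^2\big)\|E_n\|_s^2+C\varepsilon^2\|f\|_{s-1}^2 .
$$

The time integrals of $\|\bar U\|_{s+1}^2$ and $\|f\|_{s-1}^2$ are bounded independently of $\varepsilon$, and $\|E_n(0)\|_s\le C\delta$. By Gronwall's lemma,

$$
\|E_n\|_{L^\infty H^s}+\|E_n'\|_{L^2H^{s+1}}\le K_1\delta\tag{7}
$$

on that time interval, with $K_1$ independent of $n$ and $\varepsilon$. Choose $K_1\delta_0\le1/2$. Then $\|E_n\|_s$ never reaches $1$, so $E_n$ exists and satisfies (7) on all of $[0,T]$.

The remaining steps are routine, and $\varepsilon$ is fixed in them.

**Step 2: the limit $n\to\infty$.** By (5) with $V=0$, we have $\|F(U_n)\|_{s-1}\le C_\varepsilon(1+\|U_n'\|_{s+1})$. Hence $G_n$ is bounded in $L^2H^{s-1}$. For $k\ge n$, the difference $Z=U_n-U_k$ solves

$$
\partial_tZ=F(U_n)-F(U_k)-(1-J_n)G_n+(1-J_k)G_k .
$$

Since $\|Z\|_s\le1$, each of $(1-J_n)Z$, $(1-J_k)Z$ and $Z(0)$ has $H^{s-1}$ norm at most $1/n$. Lemma 2 with $r=s-1$ gives

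$$
\frac d{dt}\|Z\|_{s-1}^2\le C\|Z\|_{s-1}^2+\frac2n\big(\|G_n\|_{s-1}+\|G_k\|_{s-1}\big).
$$

Thus $U_n$ is Cauchy in $C([0,T];H^{s-1})$. By interpolation, it converges in $C([0,T];H^{s'})$ for $5/2<s'<s$. Since $F:H^{s'}\to H^{s'-2}$ is Lipschitz on bounded sets, the limit $U$ solves (4) with data $U_0$.

By weak compactness, $\partial_tU\in L^2H^{s-1}$ and $U-\bar U$ satisfies (7). As $\|q\|_s\le C\|a\|_s$ and $\pi\in X$, this is the estimate of Theorem 1.

**Step 3: continuity in time.** We have $U'\in X\subset C([0,T];H^s)$. For $a$, apply (T) with $r=s$ and $\ell<\infty$ to $\partial_ta+u\cdot\nabla a=-\varepsilon^{-1}\operatorname{div}u$. Uniformly in $\ell$,

$$
\Big|\frac d{dt}\|\Lambda a\|_{L^2}^2\Big|\le C_\varepsilon\|u\|_{s+1}\in L^1(0,T).
$$

Integrating and letting $\ell\to\infty$ shows that $\|a(t)\|_s$ is continuous. Also, $a$ is weakly continuous in $H^s$, being bounded there and continuous in $H^{s-1}$. Hence $a\in C([0,T];H^s)$.

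**Step 4: uniqueness and the constraint.** Suppose that another solution in $C([0,T];H^s)$ agrees with ours at time $t_0$. For a short time afterwards, it defines a solution $V$ of (4) with $\|V\|_s\le M$. There Lemma 2 gives $\frac d{dt}\|U-V\|_{s-1}^2\le C\|U-V\|_{s-1}^2$, so $U=V$. By continuation, the solutions agree on $[0,T]$.

Finally, $h=\operatorname{div}H$ solves $\partial_th+\operatorname{div}(hu)=\nu\Delta h$. Hence $\frac d{dt}\|h\|_{L^2}^2\le\|\operatorname{div}u\|_{L^\infty}\|h\|_{L^2}^2$, and $h$ vanishes if it does initially.

This proves Theorem 1, and with it Theorem A. ∎

## 5. Complement: dependence on the diffusion coefficients

Remark 2.2 of [JJL] adds that $K$ in Theorem A does not depend on $\mu,\nu,\kappa$. The constants in that proof involve norms of the limit flow and upper bounds for the coefficients. The content of the remark is thus that $K$ does not degenerate as the coefficients become small. This also follows from (6) and (7).

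**Proposition 4.** *In Theorem 1, assume also (3), and use that pressure in Lemma 3. Then*

$$
\Gamma=\int_0^T\big(\|(w,B)\|_{s+1}+\|f\|_s\big)\,dt<\infty .
$$

*For sufficiently small $\delta$,*

$$
\|(q,u-w,H-B,\phi)\|_{L^\infty H^s}\le C_0\big(1+\|\pi\|_{L^\infty H^s}\big)e^{C_0\Gamma}\delta,
$$

*where $C_0$ depends only on $s$, $\gamma$ and $\Omega$.*

*Proof.* Finiteness of $\Gamma$ follows from (3), (P) and $w,B\in X$.

Write $E=E_n=(a,v,b,\psi)$. In (6), discard $\langle\mathcal DE,E\rangle_s\le0$ and expand the quadratic map $N(U)-u\cdot\nabla U$ about $\bar U$. Consider the terms cubic in $E$, the terms containing $\varepsilon\pi$, and the contribution of $\varepsilon R$. By (P), (T), (5) and (7), their sum is at most

$$
e(t)=C\delta\Big(\|E'\|_{s+1}^2+(1+\|\bar U\|_{s+1}^2)\|E\|_s^2\Big),\qquad\text{and}\quad \int_0^Te\,dt\le C\delta^3 .
$$

What remains of the expansion is $\langle A_j\partial_jE+A_0E,E\rangle_s$. Here $A_0$ is a matrix linear in $\nabla(w,B)$, and

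$$
A_j\partial_jE=-w\cdot\nabla E+\big(0,\ \operatorname{curl}b\times B,\ B\cdot\nabla v-B\operatorname{div}v,\ 0\big).
$$

The matrices $A_1,A_2,A_3$ are symmetric: the $(v_i,b_k)$ and $(b_k,v_i)$ entries of $A_j$ both equal $B_j\delta_{ik}-B_k\delta_{ij}$. By (T) and (P), the function $y=\varepsilon^2+\|E\|_s^2$ therefore satisfies

$$
\frac{dy}{dt}\le C_0\big(\|(w,B)\|_{s+1}+\|f\|_s\big)y+2e,\qquad y(0)\le C_0(1+\|\pi(0)\|_s)^2\delta^2 .
$$

For small $\delta$ we have $\int_0^Te\,dt\le\delta^2$. Apply Gronwall's lemma and let $n\to\infty$. ∎

Given bounds on the norms in (3) and on $\|B\|_{L^2H^{s+1}}$, the quantity $\Gamma$ stays bounded when $\mu,\lambda,\nu,\kappa$ range over a bounded set. So one $K$ serves for all such coefficients, however small they are.

The threshold $\delta_0$ does depend on the coefficients. The method uses $\mu,\nu,\kappa>0$, as Theorem A assumes, and does not address the separate result of [JJL] on ideal MHD.
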